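\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\ev}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Birkhoff Operators on $0$-Simple Semigroups]{Birkhoff Operators on Finite $0$-Simple and Brandt Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

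\begin{abstract}
We ask which of the classes built from finite $0$-simple semigroups by taking homomorphic images, subsemigroups and finite direct products have decidable membership. We prove that $\bH\bP$, $\bH\bP\bS$ and $\bS\bH\bP\bS$, the three cases left open by Kublanovsky, all give recursive classes. We also prove that the finite $0$-simple semigroups and the finite Brandt semigroups over a pseudovariety of groups with decidable universal theory give a recursive class under every composite of $\bH$, $\bS$ and $\bP$. This solves Problems 4.1 and 4.2 of Lyapin's notebook. We close with examples that separate the three new classes from each other and from the pseudovariety generated by the original class.
\end{abstract}

\section{Introduction}

The Rees theorem describes each finite $0$-simple semigroup by a group and a matrix, yet no algorithm recognizes the subsemigroups of these semigroups. More precisely, let $\mcC_\V$ be the class of finite $0$-simple semigroups whose subgroups lie in a pseudovariety of groups $\V$. Hall, Kublanovskii, Margolis, Sapir and Trotter \cite{HKMST} showed that embeddability in a member of $\mcC_\V$ is decidable if and only if the universal theory of $\V$ is decidable. The universal theory of all finite groups is undecidable \cite{Slobodskoi}. In the other direction, it is shown in \cite{HKMST} that the pseudovariety generated by $\mcC_\V$ has decidable membership whenever $\V$ does.

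Between these two results lies a family of intermediate classes. Let $\bH$, $\bS$ and $\bP$ denote the operators of taking homomorphic images, subsemigroups and finite direct products, and call any composite of them a \emph{Birkhoff operator}. For the class $\mcC$ of all finite $0$-simple semigroups, Kublanovsky determined whether $\bK(\mcC)$ is recursive for every Birkhoff operator $\bK$ except three, and he posed those three as Problem 4.1 of Lyapin's notebook \cite{Notebook}. In this paper we prove that
\[
	\bH\bP(\mcC), \quad \bH\bP\bS(\mcC) \quad\text{and}\quad \bS\bH\bP\bS(\mcC) \quad\text{are recursive}.
\]
The last two classes are built from the non-recursive class $\bS(\mcC)$, and membership in the last one is itself an embedding problem. Our proofs apply equally to $\mcC_\V$ and to its subclass $\mcB_\V$ of Brandt semigroups, provided only that $\V$ has decidable membership.

A class $\Phi$ is \emph{completely solvable} if $\bK(\Phi)$ is recursive for every Birkhoff operator $\bK$. Problem 4.2 of \cite{Notebook}, also due to Kublanovsky, asks whether $\mcC_\V$ and $\mcB_\V$ are completely solvable when $\V$ has decidable universal theory. We answer both parts of this question affirmatively.

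Section 2 sets up notation and describes homomorphisms into $0$-simple semigroups by labelled paths in a quiver. In Section 3 we use this description to express membership of a semigroup $U$ in each of four classes as the existence of a suitable group in $\V$. The main tool is Lemma \ref{lem:bound}, which replaces an unknown group by a group $G_U$ that can be computed from the order of $U$.

Section 4 treats divisors and images of direct products. The operator $\bH\bP$ is handled there in Theorem \ref{thm:HP}. Section 5 contains the two harder cases. For $\bH\bP\bS$ we show that a homomorphism on a direct product is computed, one coordinate at a time, by a small automaton (Theorem \ref{thm:HPS}). For $\bS\bH\bP\bS$ we reduce a congruence on a direct product to a closure operation on words (Theorem \ref{thm:SHPS}).

In Section 6 we assemble these results and prove complete solvability. The examples in Section 7 show that the classes under study are distinct.

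\section{Preliminaries}

All semigroups and groups are finite, except for the free semigroup $X^+$ and the free monoid $X^*$ on a finite alphabet $X$. Classes are closed under isomorphism, and a class is \emph{recursive} if membership can be decided from a multiplication table. We refer to \cite{Howie} for basic semigroup theory. For a semigroup $T$ we write $T^2$ for the set of products of two elements, and $T^1$ for $T$ with a new identity adjoined.

Birkhoff operators are composed from right to left, so $\bH\bS(\Phi)$ is the class of divisors of members of $\Phi$. The operators $\bH$, $\bS$ and $\bP$ are idempotent and monotone, each enlarges every class, and they satisfy $\bS\bH \leq \bH\bS$, $\bP\bH \leq \bH\bP$ and $\bP\bS \leq \bS\bP$. As Pigozzi \cite{Pigozzi} observed, these rules reduce every Birkhoff operator to the identity or to one of
\begin{equation}
\label{eqn:list}
\begin{gathered}
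	\bH,\ \ \bP,\ \ \bP\bH,\ \ \bS,\ \ \bS\bH,\ \ \bP\bS,\ \ \bP\bS\bH,\ \ \bS\bP,\ \ \bS\bP\bH,\ \ \bS\bH\bP, \\
	\bH\bS,\ \ \bP\bH\bS,\ \ \bS\bP\bH\bS,\ \ \bH\bS\bP,\ \ \bH\bP,\ \ \bH\bP\bS,\ \ \bS\bH\bP\bS.
\end{gathered}
\end{equation}

\subsection{Rees matrix semigroups}

Let $G$ be a group and $P = (p_{\lambda i})$ a $\Lambda \times I$ matrix over $G \cup \{0\}$. The semigroup $\mcM^0(G; I, \Lambda; P)$ is the set $(I \times G \times \Lambda) \cup \{0\}$ with product
\[
	(i, g, \lambda)(j, h, \mu) = \begin{cases}
		(i, g p_{\lambda j} h, \mu) & \text{ if } p_{\lambda j} \neq 0, \\
		0 & \text{ otherwise.}
	\end{cases}
\]
We call $G$ the \emph{structure group}, and we call $i$ and $\lambda$ the \emph{indices} of $(i,g,\lambda)$. The \emph{pattern} of $P$ is the relation $\{(\lambda, i) : p_{\lambda i} \neq 0\}$. By the Rees theorem, the $0$-simple semigroups are those for which $I$ and $\Lambda$ are nonempty and every index occurs in the pattern. The \emph{Brandt semigroups} are those among them whose pattern is a bijection. They are exactly the $0$-simple inverse semigroups.

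From now on $\V$ is a pseudovariety of groups, and $\Phi$ denotes either $\mcC_\V$ or $\mcB_\V$. We call these the \emph{general case} and the \emph{Brandt case}.

\begin{lem}
\label{lem:basic}
The class $\Phi$ has the following properties.
\begin{enumerate}
	\item Let $G \in \V$, and in the Brandt case assume that the pattern of $P$ is a partial bijection. Then $\mcM^0(G; I, \Lambda; P)$ embeds in a member of $\Phi$.
	\item Every nontrivial homomorphic image of a member of $\Phi$ lies in $\Phi$.
	\item If $S_1, \ldots, S_r \in \Phi$, then the Rees quotient of $S_1 \times \cdots \times S_r$ by the ideal of tuples having a zero coordinate lies in $\Phi$.
\end{enumerate}
\end{lem}
\begin{proof}
	For (1), pair each index that is missing from the pattern with a new index on the other side, using the entry $1$. For (2), a nontrivial image of a $0$-simple semigroup is $0$-simple, each of its subgroups is the image of a subgroup, and images of inverse semigroups are inverse. The quotient in (3) is a Rees matrix semigroup whose structure group, index sets and pattern are the products of those of the factors.
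\end{proof}

\subsection{Frames}

We record the combinatorial part of a homomorphism into a Rees matrix semigroup by a directed version of Graham's incidence graph \cite{Graham}. Fix a finite alphabet $X$.

\begin{defn}
	A \emph{frame} over $X$ is a tuple $\Sigma = (Y, i, \lambda, R)$, where $Y \subseteq X$, the maps $i : Y \to I$ and $\lambda : Y \to \Lambda$ are surjections onto disjoint sets, and $R \subseteq \Lambda \times I$. In the Brandt case we require $R$ to be a partial bijection. The quiver $Q(\Sigma)$ has vertex set $I \cup \Lambda$. It has a \emph{letter edge} $x$ from $i(x)$ to $\lambda(x)$ for each $x \in Y$, and a \emph{junction} from $\mu$ to $j$ for each $(\mu, j) \in R$.
\end{defn}

We identify frames that differ only in the names of their vertices, so there are finitely many frames over $X$. A path in $Q(\Sigma)$ from a vertex of $I$ to a vertex of $\Lambda$ is determined by the sequence of its letter edges. We call the resulting words \emph{$\Sigma$-words} and identify them with their paths. Thus $x_1 \cdots x_k \in Y^+$ is a $\Sigma$-word exactly when $(\lambda(x_j), i(x_{j+1})) \in R$ for all $j < k$.

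A labelling of the edges of a quiver by elements of a monoid extends to paths by multiplication. Two paths are \emph{$G$-equivalent} if they have the same initial vertex, the same terminal vertex, and the same label under every labelling by the group $G$. For $w, w' \in X^+$ we write $w \equiv_{\Sigma, G} w'$ if either they are $G$-equivalent $\Sigma$-words or neither is a $\Sigma$-word. Note that enlarging $G$ refines this relation.

\begin{lem}
\label{lem:universal}
	Let $G \in \V$. Then $\equiv_{\Sigma, G}$ is a congruence on $X^+$, and the quotient $A(\Sigma, G)$ lies in $\bS(\Phi)$. If $S \in \Phi$ has structure group contained in $G$, then every homomorphism $X^+ \to S$ factors through $A(\Sigma, G)$ for some frame $\Sigma$.
\end{lem}
\begin{proof}
	Let $\ell$ be a labelling of $Q(\Sigma)$ by a group. The labels of the junctions form a matrix $P$ with pattern $R$. Let $\psi_\ell$ be the homomorphism from $X^+$ to the Rees matrix semigroup of $P$ that sends $x \in Y$ to $(i(x), \ell(x), \lambda(x))$ and all other letters to $0$. It sends a $\Sigma$-word to the triple formed by its initial vertex, label and terminal vertex, and it sends every other word to $0$.

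	Taken together, the labellings by $G$ form one labelling $\ell$ by a direct power of $G$, and $\ker \psi_\ell$ is then $\equiv_{\Sigma, G}$. The first assertion follows from Lemma \ref{lem:basic}(1). For the second, any homomorphism $X^+ \to S$ has the form $\psi_\ell$, for a labelling by $G$, once the unused indices of $S$ are deleted.
\end{proof}

Every nonempty set $L \subseteq X^+$ has a freest frame $\Sigma[L]$ in which its members are paths. Let $Y$ be the set of letters occurring in $L$, let $i$ and $\lambda$ be bijections, and let $R$ consist of the pairs $(\lambda(x), i(y))$ such that $xy$ is a factor of a word in $L$. In the Brandt case, we then identify any two vertices of $I$, and any two vertices of $\Lambda$, that lie in the same connected component of the bipartite graph $R$. We write $\Sigma[w]$ for $\Sigma[\{w\}]$.

\begin{lem}
\label{lem:freest}
	Suppose every member of $L$ is a $\Sigma$-word. Then every $\Sigma[L]$-word is a $\Sigma$-word, and $\Sigma[L]$-words that are related by $\equiv_{\Sigma[L], G}$ are related by $\equiv_{\Sigma, G}$.
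\end{lem}
\begin{proof}
	The identity on letters extends to a morphism of quivers $Q(\Sigma[L]) \to Q(\Sigma)$. In the Brandt case this uses the fact that the junctions of $\Sigma$ form a partial bijection. Labellings of $Q(\Sigma)$ pull back along this morphism.
\end{proof}

\section{Bounding the Structure Group}

Let $U$ be the semigroup whose membership we wish to test. The trivial semigroup is a homomorphic image of every semigroup, so we assume $|U| \geq 2$. From now on $X$ has one letter $[u]$ for each $u \in U$, and $\ev : X^+ \to U$ is the homomorphism with $\ev([u]) = u$. For $G \in \V$ we put
\[
	\Pi_G = \prod_{\Sigma} A(\Sigma, G),
\]
where $\Sigma$ runs over all frames over $X$. We let $\eta_G : X^+ \to \Pi_G$ send a word to the tuple of its classes.

\begin{prop}
\label{prop:reduction}
	The following statements hold.
	\begin{enumerate}
		\item $U \in \bH\bS(\Phi)$ if and only if, for some $G \in \V$, there is a frame $\Sigma$ such that $\equiv_{\Sigma, G}$ is contained in $\ker \ev$.
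		\item $U \in \bH\bS\bP(\Phi)$ if and only if, for some $G \in \V$, we have $\ker \eta_G \subseteq \ker \ev$.
		\item $U \in \bH\bP\bS(\Phi)$ if and only if, for some $G \in \V$, there is a homomorphism $\varphi : \Pi_G \to U$ with $\varphi \eta_G = \ev$.
		\item $U \in \bS\bH\bP\bS(\Phi)$ if and only if, for some $G \in \V$, there are a semigroup $W \supseteq U$ and a homomorphism $\varphi : \Pi_G \to W$ with $\varphi \eta_G = \ev$.
	\end{enumerate}
	If one of these conditions holds for $G$, then it holds for every group in $\V$ containing $G$.
\end{prop}
\begin{proof}
	Each condition is sufficient by Lemma \ref{lem:universal}. For necessity, we are given subsemigroups $A_k$ of members $S_k$ of $\Phi$, a subsemigroup $T \subseteq \prod_k A_k$, and a homomorphism $\rho : T \to W$ whose image contains $U$. In (1) there is one factor, in (3) and (4) the semigroup $T$ is the whole product, and except in (4) we have $W = U$.

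	Choosing a preimage of each $u \in U$, we obtain a homomorphism $\psi = (\psi_k) : X^+ \to T$ with $\rho\psi = \ev$. Let $G$ be the product of the structure groups of the $S_k$. By Lemma \ref{lem:universal}, each $\psi_k$ factors through a homomorphism $\chi_k : A(\Sigma_k, G) \to A_k$. Define
	\[
		\chi : \Pi_G \to \prod_k A_k, \qquad \chi(\alpha) = \bigl( \chi_k(\alpha_{\Sigma_k}) \bigr)_k.
	\]
	Then $\chi \eta_G = \psi$. This gives the conditions in (1) and (2), and $\varphi = \rho\chi$ gives those in (3) and (4). Finally, if $G'$ contains $G$, there is a coordinatewise surjection $\Pi_{G'} \to \Pi_G$ that carries $\eta_{G'}$ to $\eta_G$.
\end{proof}

For a fixed $G$, each of these conditions is a finite check, so the difficulty lies in the search for $G$. If $\V$ is nontrivial, fix a prime $p$ such that $\mathbb{Z}/p \in \V$. Otherwise put $p = 1$.

\begin{defn}
	Let $G(n)$ be the direct product of one group from each isomorphism class of groups in $\V$ of order at most $\max(n, p)$. We put
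	\[
		G_U = G(N), \qquad \text{where } N = \bigl( |U|^2 + 1 \bigr)^{|U|^2 + 1}.
	\]
\end{defn}

Observe that $G_U \in \V$. If $\V$ is recursive, then $G_U$ and $\Pi_{G_U}$ can be computed from $U$.

An edge of a quiver is a \emph{bridge} if its ends lie in different strongly connected components. A path uses each bridge at most once. By labelling a single bridge with a generator of $\mathbb{Z}/p$, we see that $G$-equivalent paths use the same bridges whenever $p > 1$ and $G$ contains $\mathbb{Z}/p$. The next proof cuts paths along their bridges, a device familiar from Tilson's theory of finite categories \cite{Tilson}.

\begin{lem}
\label{lem:bound}
	Let $f$ be a function on the $\Sigma$-words that is constant on $G$-equivalence classes for some $G \in \V$. Suppose there is a labelling $h$ of $Q(\Sigma)$ by a monoid of order at most $n$ such that $f(w)$ depends only on $h(w)$ and the endpoints of $w$. Then $f$ is constant on $G(n)$-equivalence classes.
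\end{lem}
\begin{proof}
	There is nothing to prove if $\V$ is trivial, so assume $p > 1$. For possibly empty paths $\alpha$ and $\beta$ with the same endpoints, write $\alpha \sim \beta$ if
	\[
		f(\sigma\alpha\tau) = f(\sigma\beta\tau)
	\]
	for all paths $\sigma$ and $\tau$ such that $\sigma\alpha\tau$ runs from $I$ to $\Lambda$. This is a congruence on the category of paths. It relates $\alpha$ and $\beta$ if they are $G$-equivalent, and also if $h(\alpha) = h(\beta)$.

	Let $K_v$ be the monoid of loops at the vertex $v$, taken modulo $\sim$. It is a quotient of the monoid of $h$-labels of these loops, so $|K_v| \leq n$. It is also a quotient of a submonoid of a finite power of $G$, so it is a group in $\V$. Hence $K_v$ embeds in $G(n)$.

	Let $C$ be a strongly connected component, and fix a vertex $v$ of $C$. Since all loops are invertible modulo $\sim$, so are all paths inside $C$. For each vertex $u$ of $C$, choose a path $\sigma_u$ from $v$ to $u$. Label each edge $e : u \to u'$ of $C$ by $\sigma_u e \sigma_{u'}^{-1} \in K_v$, and label all other edges by $1$. A path $\alpha$ inside $C$ from $u$ to $u'$ then has label $\sigma_u \alpha \sigma_{u'}^{-1}$. Thus two such paths with the same label are related by $\sim$.

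	Now let $\alpha$ and $\beta$ be $G(n)$-equivalent $\Sigma$-words. They use the same bridges, and in the same order, since no bridge lies on a cycle. Hence
	\[
		\alpha = \alpha_0 e_1 \alpha_1 \cdots e_k \alpha_k, \qquad \beta = \beta_0 e_1 \beta_1 \cdots e_k \beta_k,
	\]
	where the $e_j$ are bridges, $\alpha_j$ and $\beta_j$ are paths with the same endpoints in a component $C_j$, and the $C_j$ are distinct. The labelling attached to $C_j$ shows that $\alpha_j \sim \beta_j$. Therefore $\alpha \sim \beta$, and so $f(\alpha) = f(\beta)$.
\end{proof}

We will usually apply the lemma in the following form.

\begin{cor}
\label{cor:bound}
	Let $f$ be a function on $X^+$ that is constant on the classes of $\equiv_{\Sigma, G}$ for some $G \in \V$. Suppose there is a function $g$ on $X^+$ with at most $|U|^2$ values such that $g(w_1) = g(w_2)$ implies $f(w_1 w) = f(w_2 w)$ for all $w \in X^*$. Then $f$ is constant on the classes of $\equiv_{\Sigma, G_U}$.
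\end{cor}
\begin{proof}
	Relate $w_1, w_2 \in X^+$ if $f(w_1 w) = f(w_2 w)$ for all $w \in X^*$. This is a right congruence with at most $|U|^2$ classes. Its classes, together with an initial state, form a deterministic automaton that computes $f$, and the transition monoid has order at most $N$. Label each letter edge by its transition and each junction by the identity, and apply Lemma \ref{lem:bound}. The words that are not $\Sigma$-words form a single class for both groups.
\end{proof}

\section{Divisors and Direct Products}

We first treat the operators $\bH\bS$ and $\bH\bS\bP$. In the general case, the recursiveness of $\bH\bS\bP(\Phi)$ is proved in \cite{HKMST}, and Kublanovsky has described $\bH\bS(\mcC)$ by positive universal formulas (see \cite[Problem 1.2]{Notebook}). We need both operators in both cases and for every $\V$, so we give a uniform proof.

\begin{prop}
\label{prop:HS}
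	If the condition in part (1) or (2) of Proposition \ref{prop:reduction} holds for some $G \in \V$, then it holds for $G_U$. Consequently, if $\V$ is recursive, then $\bH\bS(\Phi)$ and $\bH\bS\bP(\Phi)$ are recursive.
\end{prop}
\begin{proof}
	For (1), apply Corollary \ref{cor:bound} with $f = g = \ev$.

	For (2), we may assume that $\V$ is nontrivial, that $G$ contains $G_U$, and that $\ker \eta_G \subseteq \ker \ev$. Suppose $\eta_{G_U}(w) = \eta_{G_U}(w')$. Put $\Sigma = \Sigma[w]$ and $Q = Q(\Sigma)$, and note that $w$ uses every edge of $Q$. Call a $\Sigma$-word $\alpha$ \emph{full} if $w$ is a $\Sigma'$-word for every frame $\Sigma'$ for which $\alpha$ is a $\Sigma'$-word. Both $w$ and $w'$ are full. By Lemma \ref{lem:freest}, full words that are $G$-equivalent in $Q$ have the same image under $\eta_G$, and hence under $\ev$.

	For each vertex $v$ on a cycle, choose a loop $z_v$ at $v$ that contains every path of length at most three in the component of $v$. After raising it to the power $|G|$, we may assume that $z_v$ is $G$-equivalent to the empty path. For the other vertices let $z_v$ be empty. Given a $\Sigma$-word $\alpha$, let $\alpha^+$ be obtained by inserting $z_v$ at each visit to each vertex $v$. Then $\alpha^+$ is $G$-equivalent to $\alpha$.

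	We claim that if $\alpha$ uses every bridge of $Q$, then $\alpha^+$ is full. Such an $\alpha$ visits every component, so $\alpha^+$ uses every edge. Let $\Sigma' = (Y', i', \lambda', R')$ be a frame for which $\alpha^+$ is a $\Sigma'$-word. Then $Y'$ contains the letters of $w$. Let $xy$ be a factor of $w$, passing through the junction $j$ of $Q$. We must show that $(\lambda'(x), i'(y)) \in R'$.

	In the general case $j$ determines $x$ and $y$, so $xy$ is a factor of $\alpha^+$. The same is true in the Brandt case if $j$ is a bridge. Indeed, $j$ is then the only edge leaving its source, so $w$ visits that vertex only once, and $x$ is the only edge entering it. The argument for $y$ is dual.

	There remains the Brandt case with $j$ inside a component $C$. Choose letter edges $x_0$ and $y_0$ of $C$ such that $x_0 j y_0$ is a path. The word $\alpha^+$ has a factor $x y_1$ with $y_1$ in $C$. This follows from the choice of the loops if $x$ lies in $C$, and from the loop inserted after $x$ if $x$ is a bridge. It also has the factor $x_0 y_1$. Since $R'$ is a partial bijection, $\lambda'(x) = \lambda'(x_0)$. Dually, $i'(y) = i'(y_0)$. As $x_0 y_0$ is a factor of $\alpha^+$, the claim follows.

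	Now put $f(\alpha) = \ev(\alpha^+)$ if $\alpha$ uses every bridge, and give $f$ a new constant value on the other $\Sigma$-words. By the claim, $f$ is constant on $G$-equivalence classes. Label each edge $e$, with terminal vertex $v$, by the pair consisting of the value in $U^1$ of the letters of $e z_v$ and the set $\{e\}$. Sets of edges are multiplied by taking unions. The label and initial vertex of $\alpha$ determine $f(\alpha)$, and the labels lie in a monoid of order at most
	\[
		(|U| + 1)\, 2^{|U| + |U|^2} \leq N.
	\]
	The words $w$ and $w'$ are $G_U$-equivalent, so both use every bridge, and Lemma \ref{lem:bound} gives $f(w) = f(w')$. Hence $\ev(w) = \ev(w^+) = \ev(w'^+) = \ev(w')$.
\end{proof}

\subsection{Images of direct products}

The operator $\bH\bP$ does not allow us to pass to arbitrary subsemigroups, so we work with the factors themselves. The \emph{support} $\supp t$ of a tuple $t$ is the set of coordinates in which it is nonzero.

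\begin{thm}
\label{thm:HP}
	There are computable functions $r_0$ and $s_0$ such that every $U \in \bH\bP(\Phi)$ is a homomorphic image of a product of at most $r_0(|U|)$ members of $\Phi$, each of order at most $s_0(|U|)$. Hence $\bH\bP(\Phi)$ is recursive whenever $\V$ is.
\end{thm}
\begin{proof}
	Let $\varphi : S_1 \times \cdots \times S_r \to U$ be a surjective homomorphism, where $S_k = \mcM^0(G_k; I_k, \Lambda_k; P_k) \in \Phi$. Choose a preimage $t(u)$ of each $u \in U$. We may replace the product by any subsemigroup containing all the $t(u)$.

	In $S_k$, keep only the indices of the nonzero elements $t(u)_k$, together with one partner in the pattern for each of them. If all the $t(u)_k$ are zero, keep one pair from the pattern. The result is still in $\Phi$, so we may assume that $I_k$ and $\Lambda_k$ are initial segments of $\{1, \ldots, 2|U|\}$.

	Let the \emph{type} of $k$ record the sets $I_k$ and $\Lambda_k$, the pattern of $P_k$, the set of those $u$ with $t(u)_k = 0$, and the indices of the remaining $t(u)_k$. The number of types is at most a computable number $r_0(|U|)$. Suppose $k \neq l$ have the same type. The pairs in $S_k \times S_l$ whose entries are both zero, or both nonzero with the same indices, form a member of $\Phi$ with structure group $G_k \times G_l$. It contains every $(t(u)_k, t(u)_l)$, so it can replace the two factors. Thus we may assume $r \leq r_0(|U|)$.

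	It remains to bound the groups. Normalize each $P_k$ so that its $(1,1)$ entry is the identity. For $k \in Z \subseteq \{1, \ldots, r\}$ and $g \in G_k$, let $e_{k,Z}(g)$ be the tuple with $(1, g, 1)$ in place $k$, with $(1,1,1)$ in the other places of $Z$, and with $0$ elsewhere. The map $g \mapsto \varphi(e_{k,Z}(g))$ is a homomorphism onto a subgroup of $U$. Let $N_k$ be the intersection of the kernels of these maps over all $Z$ containing $k$. Then $N_k$ is normal in $G_k$ and has index at most $|U|^{2^r}$.

	Suppose the tuples $\alpha$ and $\beta$ have support $Z$ and differ only in that $\alpha_k = (i, g, \lambda)$ and $\beta_k = (i, gn, \lambda)$ with $n \in N_k$. Since $(i,gn,\lambda) = (i,g,1)(1,n,1)(1,1,\lambda)$, there are tuples $\sigma$ and $\tau$ with
	\[
		\alpha = \sigma\, e_{k,Z}(1)\, \tau, \qquad \beta = \sigma\, e_{k,Z}(n)\, \tau.
	\]
	Hence $\varphi(\alpha) = \varphi(\beta)$. It follows that $\varphi$ factors through the product obtained by replacing each $G_k$ with $G_k/N_k$, and these factors have computably bounded order.
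\end{proof}

The next fact is a form of Lallement's theorem on subdirect products of completely $0$-simple semigroups \cite{Lallement}. We give a proof in order to keep track of the class $\Phi$.

\begin{prop}
\label{prop:SHP}
	We have $\bS\bH\bP(\Phi) = \bS\bP(\Phi)$.
\end{prop}
\begin{proof}
	Let $T$ be a product of members of $\Phi$, and let $\varphi : T \to W$ be a surjective homomorphism. It suffices to separate any two distinct elements $v, v' \in W$ by a homomorphism into a member of $\Phi$. We may assume that $v'$ is not strictly $\mcJ$-above $v$, so $v$ is not the zero of $W$. Let $J$ be the $\mcJ$-class of $v$, and choose $s \in \varphi^{-1}(J)$ with minimal support $Z$. Then $Z \neq \emptyset$.

	We have $\varphi(t) \geq_{\mcJ} v$ if and only if $\supp t \supseteq Z$. Indeed, if $\supp t \supseteq Z$, then $t \geq_{\mcJ} s$. Conversely, suppose $\varphi(s) = \varphi(atb)$, and let $s'$ be an inverse of $s$. Then $ss'atb$ is a preimage of $\varphi(s)$ supported in $Z \cap \supp t$, so $Z \subseteq \supp t$. It follows that every element of $J$ has a preimage with support exactly $Z$.

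	For $\supp t \supseteq Z$, let $\bar{t}$ agree with $t$ on $Z$ and vanish elsewhere. Suppose $\varphi(t_1) = \varphi(t_2)$, with both supports containing $Z$. Choose idempotents $e$ and $f$ with support $Z$ such that $\bar{t}_1 = e t_1$ and $\bar{t}_2 = t_2 f$. Then $\varphi(\bar{t}_1) = \varphi(e)\varphi(\bar{t}_2)$ and $\varphi(\bar{t}_2) = \varphi(\bar{t}_1)\varphi(f)$, so
	\[
		\varphi(\bar{t}_1) = \varphi(e)\varphi(\bar{t}_1)\varphi(f) = \varphi(\bar{t}_1)\varphi(f) = \varphi(\bar{t}_2).
	\]
	We may therefore map $W$ to the principal factor $J \cup \{0\}$ by sending $\varphi(t)$ to $\varphi(\bar{t})$ if $\supp t \supseteq Z$, and to $0$ otherwise. This is a homomorphism. It fixes $J$ pointwise and sends $v'$ to $v'$ or to $0$, so it separates $v$ from $v'$. Its image lies in $\Phi$ by parts (2) and (3) of Lemma \ref{lem:basic}.
\end{proof}

\section{Products of Subsemigroups}

We now turn to $\bH\bP\bS$ and $\bS\bH\bP\bS$. Here the homomorphism $\varphi$ of Proposition \ref{prop:reduction} is defined on all of $\Pi_G$. This product is not generated by the tuples $\eta_G(x)$, so $\varphi$ is not determined by $\ev$. We will use the following observation twice.

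\begin{rem}
\label{rem:letters}
	The tuples $\eta_G(x)$, for $x \in X$, are distinct and lie outside $\Pi_G^2$. To see this, look at the coordinate of the frame with $Y = \{x\}$ and $R = \emptyset$, for which $x$ is the only $\Sigma$-word.
\end{rem}

\begin{thm}
\label{thm:HPS}
	We have $U \in \bH\bP\bS(\Phi)$ if and only if there is a homomorphism $\varphi_0 : \Pi_{G_U} \to U$ with $\varphi_0 \eta_{G_U} = \ev$. Hence $\bH\bP\bS(\Phi)$ is recursive whenever $\V$ is.
\end{thm}
\begin{proof}
	Suppose $U \in \bH\bP\bS(\Phi)$. By Proposition \ref{prop:reduction}, there are a group $G \in \V$ containing $G_U$ and a homomorphism $\varphi : \Pi_G \to U$ with $\varphi\eta_G = \ev$. Let $q : \Pi_G \to \Pi_{G_U}$ be the coordinatewise surjection. We claim that
	\begin{equation}
	\label{eqn:square}
		\alpha, \beta \in \Pi_G^2 \text{ and } q(\alpha) = q(\beta) \quad\text{imply}\quad \varphi(\alpha) = \varphi(\beta).
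	\end{equation}
	Since $\Pi_G^2 = \prod_\Sigma A(\Sigma, G)^2$, we can pass from $\alpha$ to $\beta$ inside $\Pi_G^2$ by changing one coordinate at a time. We may thus assume that they differ only at one frame $\Sigma$.

	For a tuple $\gamma$ and a word $w$, let $\gamma\langle w \rangle$ be the result of replacing the $\Sigma$-coordinate of $\gamma$ by the class of $w$. Define $f(w) = \varphi(\alpha\langle w \rangle)$. This function is constant on the classes of $\equiv_{\Sigma, G}$. Write $\alpha = \alpha'\alpha''$. For nonempty words $w_1$ and $w_2$ we have
	\[
		f(w_1 w_2) = \varphi\bigl(\alpha'\langle w_1 \rangle\bigr)\, \varphi\bigl(\alpha''\langle w_2 \rangle\bigr).
	\]
	Corollary \ref{cor:bound} therefore applies with $g(w) = \bigl( f(w), \varphi(\alpha'\langle w \rangle) \bigr)$, and $f$ is constant on the classes of $\equiv_{\Sigma, G_U}$. This proves \eqref{eqn:square}.

	Choose a set-theoretic section $s$ of $q$ such that $s(\Pi_{G_U}^2) \subseteq \Pi_G^2$ and $s(\eta_{G_U}(x)) = \eta_G(x)$ for all $x \in X$. The first requirement can be met because $q$ is a surjective homomorphism, and Remark \ref{rem:letters} shows that the second does not conflict with it. Put $\varphi_0 = \varphi s$. For $\gamma, \gamma' \in \Pi_{G_U}$, the tuples $s(\gamma\gamma')$ and $s(\gamma)s(\gamma')$ lie in $\Pi_G^2$ and have the same image under $q$. By \eqref{eqn:square}, $\varphi_0$ is a homomorphism. Finally, $\varphi_0\eta_{G_U}$ agrees with $\ev$ on letters, and hence everywhere. The converse is part of Proposition \ref{prop:reduction}.
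\end{proof}

\subsection{Embedding in an image}

The preceding argument uses the fact that $\varphi$ takes at most $|U|$ values. For $\bS\bH\bP\bS$ we have no prior bound on the order of the target $W$, so we study the kernel of $\varphi$ instead.

Fix $G \in \V$ and write $\eta = \eta_G$. For letters $x$ and $y$, let $x * y$ be the letter $[\ev(xy)]$. Let $\theta_G$ be the congruence on $\Pi_G$ generated by the pairs $(\eta(xy), \eta(x * y))$. The condition in Proposition \ref{prop:reduction}(4) holds for $G$ exactly when the tuples $\eta(x)$, $x \in X$, lie in distinct $\theta_G$-classes. In that case we say that $\theta_G$ is \emph{faithful}.

\begin{defn}
	An \emph{inner step} on words replaces $w_1 xy w_2$ by $w_1 (x * y) w_2$, or conversely, where $w_1, w_2 \in X^*$ are not both empty. An \emph{inner step} on tuples replaces $\sigma\eta(xy)\tau$ by $\sigma\eta(x * y)\tau$, or conversely, where $\sigma, \tau \in \Pi_G^1$ are not both $1$. We write $\approx$ for the equivalence relation on $\Pi_G^2$ generated by inner steps.
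\end{defn}

\begin{lem}
\label{lem:faithful}
	The congruence $\theta_G$ is faithful if and only if $\eta(w) \approx \eta(w')$ implies $\ev(w) = \ev(w')$ for all words $w$ and $w'$ of length two.
\end{lem}
\begin{proof}
	Necessity holds because $\approx$ is contained in $\theta_G$ and $\eta(w) \mathrel{\theta_G} \eta([\ev(w)])$. Conversely, consider a sequence of elementary $\theta_G$-transitions from $\eta(x)$ to $\eta(x')$. A transition that is not an inner step joins $\eta(w)$ and $\eta([\ev(w)])$ for some word $w$ of length two. By Remark \ref{rem:letters}, the sequence splits into pieces of the form
	\[
		\eta([\ev(w)]), \quad \eta(w) \approx \eta(w'), \quad \eta([\ev(w')]).
	\]
	The hypothesis gives $\ev(w) = \ev(w')$ in each piece, so $x = x'$.
\end{proof}

Our next task is to describe $\approx$ in terms of words.

\begin{defn}
	A nonempty set $L$ of words of length at least two is \emph{$G$-closed} if it is closed under inner steps and contains every word of length at least two that is related by $\equiv_{\Sigma[L], G}$ to a member of $L$.
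\end{defn}

The set of all words of length at least two is $G$-closed, and by Lemma \ref{lem:freest} so is any nonempty intersection of $G$-closed sets. Thus each word $w$ of length at least two lies in a smallest $G$-closed set $L_G(w)$.

\begin{lem}
\label{lem:closure}
	For words $w$ and $w'$ of length at least two, we have $\eta(w) \approx \eta(w')$ if and only if $w' \in L_G(w)$ and $w \in L_G(w')$.
\end{lem}
\begin{proof}
	Put $L = L_G(w)$. In each coordinate, an inner step on tuples is represented by an inner step between two words of length at least two. Hence the set of tuples whose $\Sigma[L]$-coordinate is the class of a member of $L$ is closed under inner steps. If $\eta(w) \approx \eta(w')$, it follows that $w' \in L$, and by symmetry $w \in L_G(w')$.

	For the converse, suppose $\Sigma$ is a frame for which some word is not a $\Sigma$-word. These words form a zero element of $A(\Sigma, G)$, which we denote by $0_\Sigma$. Given a set $Z$ of such frames, let $\alpha^Z$ be the tuple obtained from $\alpha$ by putting $0_\Sigma$ in each coordinate $\Sigma \in Z$. We have
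	\begin{equation}
	\label{eqn:zeroing}
		\alpha \approx \beta \quad\text{implies}\quad \alpha^Z \approx \beta^Z,
	\end{equation}
	since in an inner step one of the multipliers $\sigma$, $\tau$ lies in $\Pi_G$ and can be replaced by $\sigma^Z$ or $\tau^Z$.

	Now let $Z$ be the set of frames $\Sigma$ such that $\beta_\Sigma = 0_\Sigma$ for some $\beta \approx \eta(w)$. For such $\Sigma$ and $\beta$, and for any $\alpha \approx \eta(w)$, we get $\alpha^{\{\Sigma\}} \approx \beta^{\{\Sigma\}} = \beta \approx \eta(w)$. Applying this to each $\Sigma \in Z$ in turn gives $\eta(w)^Z \approx \eta(w)$. Hence $w$ belongs to the set
	\[
		L' = \bigl\{ v \in X^+ : |v| \geq 2 \text{ and } \eta(v)^Z \approx \eta(w) \bigr\}.
	\]
	By \eqref{eqn:zeroing}, $L'$ is closed under inner steps. By the choice of $Z$, each member of $L'$ is a $\Sigma$-word for every $\Sigma \notin Z$. Lemma \ref{lem:freest} then shows that $\eta(v)^Z = \eta(v')^Z$ whenever $v \in L'$ and $v \equiv_{\Sigma[L'], G} v'$. Thus $L'$ is $G$-closed and contains $L_G(w)$.

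	Assume that $w' \in L_G(w)$ and $w \in L_G(w')$. Let $Z'$ be the set of frames defined in the same way from $w'$. We have shown that
	\[
		\eta(w')^Z \approx \eta(w) \quad\text{and}\quad \eta(w)^{Z'} \approx \eta(w').
	\]
	Applying \eqref{eqn:zeroing} with $Z$ to the second relation gives $\eta(w)^{Z \cup Z'} \approx \eta(w')^Z \approx \eta(w)$. Symmetrically, $\eta(w')^{Z \cup Z'} \approx \eta(w')$. Applying \eqref{eqn:zeroing} with $Z \cup Z'$ to the first relation gives $\eta(w')^{Z \cup Z'} \approx \eta(w)^{Z \cup Z'}$. Therefore $\eta(w) \approx \eta(w')$.
\end{proof}

Closed sets, unlike the semigroup $W$, are governed by an automaton whose size depends only on $U$.

\begin{lem}
\label{lem:stable}
	If $G \in \V$ contains $G_U$, then a set is $G$-closed if and only if it is $G_U$-closed.
\end{lem}
\begin{proof}
	A $G_U$-closed set is $G$-closed, since enlarging the group refines the congruences. Conversely, let $L$ be $G$-closed and put $\Sigma = \Sigma[L]$. Let $f(w) = 1$ if $w$ is related by $\equiv_{\Sigma, G}$ to a member of $L$, and let $f(w) = 0$ otherwise. On words of length at least two, $f$ is the indicator function of $L$. If $w_1$ and $w_2$ are nonempty, then inner steps lead from $w_1 w_2$ to $[\ev(w_1)] w_2$, so $f(w_1 w_2)$ depends only on $\ev(w_1)$ and $w_2$. The function $g = (f, \ev)$ has at most $2|U| \leq |U|^2$ values. By Corollary \ref{cor:bound}, $f$ is constant on the classes of $\equiv_{\Sigma, G_U}$, and so $L$ is $G_U$-closed.
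\end{proof}

\begin{thm}
\label{thm:SHPS}
	The following are equivalent.
	\begin{enumerate}
		\item $U \in \bS\bH\bP\bS(\Phi)$.
		\item If $w$ and $w'$ are words of length two with $w' \in L_{G_U}(w)$ and $w \in L_{G_U}(w')$, then $\ev(w) = \ev(w')$.
		\item The congruence $\theta_{G_U}$ is faithful.
	\end{enumerate}
	Hence $\bS\bH\bP\bS(\Phi)$ is recursive whenever $\V$ is.
\end{thm}
\begin{proof}
	By Proposition \ref{prop:reduction}, (1) holds if and only if $\theta_G$ is faithful for some $G \in \V$ containing $G_U$. For any such $G$, Lemmas \ref{lem:faithful}, \ref{lem:closure} and \ref{lem:stable} show that $\theta_G$ is faithful exactly when (2) holds. This proves the equivalence. If $\V$ is recursive, then (3) concerns a congruence with given generators on a finite semigroup that can be computed from $U$.
\end{proof}

\section{Complete Solvability}

Taking $\V$ to be the class of all finite groups in Theorems \ref{thm:HP}, \ref{thm:HPS} and \ref{thm:SHPS}, we obtain the answer to \cite[Problem 4.1]{Notebook}.

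\begin{cor}
	Let $\mcC$ be the class of finite $0$-simple semigroups. Then $\bH\bP(\mcC)$, $\bH\bP\bS(\mcC)$ and $\bS\bH\bP\bS(\mcC)$ are recursive.
\end{cor}

To cover the whole list \eqref{eqn:list} we must also decide $\bS(\Phi)$ and $\bS\bP(\Phi)$. This is the only point at which the universal theory of $\V$ is needed, and the argument for it goes back to \cite{HKMST}. The next theorem answers both parts of \cite[Problem 4.2]{Notebook}.

\begin{thm}
\label{thm:complete}
	Let $\V$ be a pseudovariety of groups with decidable universal theory. Then $\mcC_\V$ and $\mcB_\V$ are completely solvable.
\end{thm}
\begin{proof}
	We can decide whether a finite system of group equations and inequations has a solution in some member of $\V$. Applying this to the multiplication table of a group, we see that $\V$ is recursive. Hence so is $\Phi$, and by Lemma \ref{lem:basic}(2) so is $\bH(\Phi)$.

	By the proof of Lemma \ref{lem:universal}, a homomorphism from $U$ to a member of $\Phi$ amounts to a frame $\Sigma$ over $X$ and a labelling $\ell$ of $Q(\Sigma)$ by a group in $\V$ such that $\psi_\ell(xy) = \psi_\ell(x * y)$ for all $x, y \in X$. Fix one of the finitely many frames. These requirements, and the requirement that given pairs of elements have distinct images, then reduce to conditions on $\Sigma$ and finitely many equations and inequations in the labels. We can thus decide whether one such homomorphism is injective, and whether each pair of elements is separated by one. So $\bS(\Phi)$ and $\bS\bP(\Phi)$ are recursive.

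	By Lemma \ref{lem:basic}(2) and Proposition \ref{prop:SHP}, we have
	\begin{gather*}
		\bS\bH(\Phi) = \bS(\Phi), \qquad \bP\bS\bH(\Phi) = \bP\bS(\Phi), \\
		\bS\bP\bH(\Phi) = \bS\bH\bP(\Phi) = \bS\bP(\Phi).
	\end{gather*}
	Proposition \ref{prop:HS} and Theorems \ref{thm:HP}, \ref{thm:HPS} and \ref{thm:SHPS} cover $\bH\bS$, $\bH\bS\bP$, $\bH\bP$, $\bH\bP\bS$ and $\bS\bH\bP\bS$. If $\mcK$ is recursive, then so is $\bP(\mcK)$, since a nontrivial semigroup has only finitely many decompositions into nontrivial direct factors. This covers $\bP$, $\bP\bH$, $\bP\bS$ and $\bP\bH\bS$. Finally, $\bH\bS(\Phi)$ is closed under subsemigroups, so $U \in \bS\bP\bH\bS(\Phi)$ if and only if the congruences on $U$ with quotient in $\bH\bS(\Phi)$ intersect in the equality relation. This can be checked, and the list \eqref{eqn:list} is exhausted.
\end{proof}

\begin{rem}
	By the result of \cite{HKMST} quoted in the introduction, $\bS(\mcC_\V)$ is recursive only if the universal theory of $\V$ is decidable. Thus $\mcC_\V$ is completely solvable if and only if $\V$ has decidable universal theory.
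\end{rem}

\section{Some Remarks on the Three Classes}

One might hope to deduce the results of Section 5 from \cite{HKMST} by showing that the classes involved coincide with the pseudovariety $\bH\bS\bP(\Phi)$. They do not. For every $\V$, and in both cases, we have
\[
	\bH\bP(\Phi) \subsetneq \bH\bP\bS(\Phi) \subsetneq \bS\bH\bP\bS(\Phi) \subsetneq \bH\bS\bP(\Phi).
\]
Members of $\bH\bP(\Phi)$ are regular, so the two-element null semigroup shows that the first inclusion is proper. The next two examples deal with the others.

\begin{exmp}
	Let $U$ be the semilattice of proper subsets of $\{1,2,3\}$ under intersection. The two-element semilattice lies in $\Phi$, so $U \in \bS\bP(\Phi) \subseteq \bS\bH\bP\bS(\Phi)$.

	Suppose $\varphi : \prod_k A_k \to U$ is a surjective homomorphism with $A_k \subseteq S_k \in \Phi$. For $u \in U$, choose an idempotent $t(u)$ in the minimal ideal of $\varphi^{-1}(u)$. If $u \subseteq u'$, then some power of $t(u)t(u')t(u)$ equals $t(u)$. Suppose that $e = t(u)_k$ is nonzero in $S_k$, and put $f = t(u')_k$. Then $efe \neq 0$, so $fef \neq 0$, and some power of $fef$ equals $f$. Hence $e$ and $f$ are $\mcJ$-equivalent in $A_k$.

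	Any two singletons lie in a common member of $U$. So for each $k$, the nonzero elements among $t(\{1\})_k$, $t(\{2\})_k$ and $t(\{3\})_k$ are $\mcJ$-equivalent in $A_k$. Let $\tau_k$ be one of these three elements, nonzero if possible. Each $t(\{j\})$ lies in the ideal generated by $\tau = (\tau_k)$, so $\varphi(\tau)$ contains $1$, $2$ and $3$. This is impossible, and therefore $U \notin \bH\bP\bS(\Phi)$.
\end{exmp}

\begin{exmp}
	Let $U$ consist of $0$ and the nonempty subsets of $\{1,2,3\}$. The product of two disjoint sets is their union, and all other products are $0$. If $\ev(w) \neq 0$, then $w$ has no repeated letter, so $Q(\Sigma[w])$ is a simple path and $w$ is alone in its class modulo $\ker \eta_G$. By Proposition \ref{prop:reduction}, $U \in \bH\bS\bP(\Phi)$.

	Now let $G = G_U$ and $k = |G|$. Omitting braces, put $w = [12][3]$ and $w' = [0][3]$. The set $L_G(w)$ contains $[1][2][3]$ and $[2][1][3]$, so the letters $[1]$ and $[2]$ lie on a cycle of its frame. It therefore contains $([1][2])^{k+1}[3]$, and inner steps lead from this word to $w'$.

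	On the other hand, $L_G(w')$ contains $[0]xy[3]$ for all $x, y \in X$, so every word is a path in its frame. It also contains $([12][0])^k[12][3]$, which is $G$-equivalent to $w$ in that frame. Thus $w' \in L_G(w)$ and $w \in L_G(w')$, although $\ev(w) \neq \ev(w')$. By Theorem \ref{thm:SHPS}, $U \notin \bS\bH\bP\bS(\Phi)$.
\end{exmp}

Our algorithms are far from efficient, and we have not tried to optimize the group $G_U$. They also rely on the Rees theorem. They do not apply to finite regular aperiodic semigroups or finite orthodox semigroups, whose complete solvability is the subject of \cite[Problems 4.3 and 4.4]{Notebook}.

\end{document}
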